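\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\R{\mathbb{R}}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lema}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ejem}[theorem]{Example}

\begin{document}

\title[Submanifolds with two constant principal angles]
{Submanifolds of $\R^{2n}$ with two constant principal angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $n$-dimensional submanifolds of $\R^{2n}$ whose principal angles with a fixed $n$-plane take two constant values $0<\theta_1<\theta_2<\pi/2$, with arbitrary multiplicities. Their scalar curvature is shown to be nonnegative. When $\tan\theta_2<2\tan\theta_1$ we prove an interior curvature estimate which is independent of the dimension, and we deduce that the complete ones are affine subspaces. Equivalently, a smooth map of $\R^n$ with two constant singular values of ratio less than $2$ is affine. For arbitrary angles we obtain rigidity for graphs of symplectomorphisms, for periodic graphs and for cones.
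\end{abstract}

\maketitle

\section{Introduction}

The relative position of two subspaces of a Euclidean space is measured by their principal angles, introduced by Jordan \cite{Jordan}. Bayard, Di Scala, Osuna Castro and Ruiz-Hern\'andez \cite{BDOR} studied the surfaces of $\R^4$ whose tangent planes make constant angles with a fixed plane. They proved that these surfaces are flat, that there are many of them locally, and that the complete ones are planes when $0<\theta_1<\theta_2<\pi/2$. Such a surface is the graph of a map of the plane with constant singular values. These maps had been studied by Gevirtz \cite{G1,G2} as mappings with constant principal strains; see also \cite{CG}. In all these works the global rigidity comes from a Riccati equation $f'=f^2$ for the curvatures of the two principal line fields.

In this article we ask what remains of this rigidity in higher dimension. With three distinct angles it fails (Example \ref{shear}), so the natural setting is that of two angles with arbitrary multiplicities. The line fields are then replaced by two distributions which are not known to be integrable. Their integrability tensors enter the Riccati equations with the wrong sign, and the planar argument breaks down.

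The closest earlier results that we know assume a further differential equation. Jost, Xin and Yang \cite{JXY} studied constant angles in all dimensions, motivated by the Lawson--Osserman cone \cite{LO}, and proved that a \emph{minimal} graph with at most two distinct constant tangent angles, and at most two normal ones, is affine. Marris and Shiau \cite{MS} treated maps of $\R^3$ with a double singular value under the equations of universal elastic equilibrium. We impose no equation other than the constancy of the angles. Our main results are the following.

\begin{theorem}\label{main}
Let $\Sigma^n\subset\R^{2n}$ be a connected submanifold whose principal angles with respect to an $n$-plane take exactly two constant values $0<\theta_1<\theta_2<\pi/2$. Then $\Sigma$ has nonnegative scalar curvature, and the scalar curvature vanishes identically only if $\Sigma$ is flat. If $\Sigma$ is complete and
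\[
\tan\theta_2<2\tan\theta_1,
\]
then $\Sigma$ is an affine subspace. For arbitrary $\theta_1,\theta_2$ the same conclusion holds if $\Sigma$ is complete and flat.
\end{theorem}

There is no assumption on the behavior of $\Sigma$ at infinity, on the size of the angles, or on the oscillation of the Gauss map. The rigidity follows from a local estimate.

\begin{theorem}\label{estimate}
Let $0<b<a<2b$. There is a constant $C$, depending only on $a$ and $b$, with the following property. If $\Omega\subset\R^n$ is open and $u:\Omega\to\R^n$ is a smooth map whose differential has at every point exactly the two singular values $a$ and $b$, then
\[
|D^2u_x(Z,W)|\leq \frac{C\,|Z|\,|W|}{\dist(x,\partial\Omega)} .
\]
In particular $u$ is affine if $\Omega=\R^n$.
\end{theorem}

We have not been able to remove the bound on $a/b$ in general, and we do not claim that $2$ is optimal. We do remove it when $du$ is periodic (Corollary \ref{periodic}), when $u$ is symplectic (Theorem \ref{symplectic}), and when $u$ is homogeneous with a possible singularity at the origin (Theorem \ref{cones}). The general case $a\geq2b$ is left open.

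In Section \ref{sec:prelim} we pass from submanifolds to maps and give examples. In Section \ref{sec:structure} we derive the structure equations. They consist of two Riccati equations and two algebraic identities, which bound the integrability tensor of each distribution by its second fundamental form. Section \ref{sec:curvature} computes the curvature. In Section \ref{sec:complete} we use the algebraic identities to couple the two Riccati equations in a single maximum principle, and we prove the two theorems above. Sections \ref{sec:symplectic} and \ref{sec:cones} deal with symplectomorphisms and with cones.

\section{Preliminaries}\label{sec:prelim}

\subsection{Principal angles and singular values.}
Let $\Pi$ and $L$ be $n$-planes in $\R^{2n}$. Their principal angles are the numbers in $[0,\pi/2]$ whose cosines are the singular values of the orthogonal projection $L\to\Pi$. If $L$ is the graph of a linear map $\Pi\to\Pi^\perp$, the singular values of this map are the tangents of the principal angles.

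\begin{defi}
Let $a>b>0$ and let $\Omega\subset\R^n$ be open and connected. A smooth map $u:\Omega\to\R^n$ has \emph{type $(a,b)$} if the set of singular values of $du$ is $\{a,b\}$ at every point.
\end{defi}

By continuity the multiplicities $k$ of $a$ and $l$ of $b$ are constant.

\begin{lema}\label{graph}
Let $\Sigma$ be as in Theorem \ref{main}, and let $\Pi\cong\R^n$ be the fixed plane. Then $\Sigma$ is locally the graph over $\Pi$ of a map of type $(\tan\theta_2,\tan\theta_1)$. If $\Sigma$ is complete, it is the graph of such a map defined on all of $\Pi$.
\end{lema}

\begin{proof}
The projection $\Sigma\to\Pi$ is a local diffeomorphism because $\theta_2<\pi/2$. It pulls the metric of $\Pi$ back to a metric which is at least $\cos^2\theta_2$ times that of $\Sigma$. If $\Sigma$ is complete, so is this pull-back. The projection is then a covering of $\Pi$, hence a diffeomorphism.
\end{proof}

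\subsection{Examples.}

\begin{ejem}
In polar coordinates on a sector of the plane, the map $(r,\varphi)\mapsto(ar,b\varphi/a)$ has type $(a,b)$, and its Hessian has the size of $1/r$. Cartesian products of maps of type $(a,b)$, with one another or with homotheties of ratio $a$ or $b$, have type $(a,b)$. So there are non-affine local examples for all multiplicities, and the power of the distance in Theorem \ref{estimate} is the right one.
\end{ejem}

\begin{ejem}\label{shear}
(Three angles.) For $\varepsilon>0$ the map
\[
u(x,y,z)=(x+\varepsilon\cos z,\ y+\varepsilon\sin z,\ z)
\]
has the constant singular values $1$ and $\sqrt{1+\varepsilon^2/4}\pm\varepsilon/2$. It is not affine, although these values are arbitrarily close to each other and $du$ is periodic. Shears of this kind are known in elasticity; compare \cite{Yin}.
\end{ejem}

\begin{ejem}
(A zero angle.) Let $h(r)=\int_0^r\sqrt{1-(1+s^2)^{-3}}\,ds$, which is a smooth function of $r^2$. On $\mathbb C\times\R$ consider
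\[
u(w,z)=\Big(\frac{we^{-iz}}{\sqrt{1+|w|^2}},\ h(|w|)\Big).
\]
Writing $w=re^{i\varphi}$ we find $|du|^2=dr^2+\frac{r^2}{1+r^2}(d\varphi-dz)^2$, so the singular values are $1,1,0$. The graph is complete, and the Gauss equation shows that the tangent plane over $\mathbb C\times\{0\}$ at the origin has curvature $3/4$. Thus, in contrast with \cite{BDOR}, a complete submanifold with two constant angles need not be flat if $\theta_1=0$ is allowed.
\end{ejem}

\section{Structure equations}\label{sec:structure}

From now on $u$ has type $(a,b)$, and
\[
\alpha=a^2,\qquad \beta=b^2,\qquad \delta=\alpha-\beta,\qquad \rho=a/b .
\]
We have
\[
G:=du^{t}du=\alpha P+\beta Q,
\]
where $P$ and $Q=I-P$ are the orthogonal projections onto two smooth distributions $E_+$ and $E_-$ of ranks $k$ and $l$. The letters $X,Y$ denote vectors of $E_+$, the letters $U,V$ vectors of $E_-$, and $Z,W,N$ arbitrary vectors. Subscripts on $u,G,P,Q$ denote derivatives in the direction of constant vectors. Scalar products are Euclidean.

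Differentiating $P^2=P$ once shows that the symmetric operator $P_Z=-Q_Z$ exchanges $E_+$ and $E_-$. Differentiating twice gives
\begin{equation}\label{second}
\begin{aligned}
\langle P_{ZW}X,Y\rangle&=-\langle P_ZX,P_WY\rangle-\langle P_WX,P_ZY\rangle,\\
\langle P_{ZW}U,V\rangle&=\langle P_ZU,P_WV\rangle+\langle P_WU,P_ZV\rangle .
\end{aligned}
\end{equation}
Write
\[
P_XY=A(X,Y)+S(X,Y)\in E_-,\qquad Q_UV=B(U,V)+T(U,V)\in E_+,
\]
with $A,B$ symmetric and $S,T$ skew-symmetric. If $Y$ is a section of $E_+$, then $P_XY=QD_XY$. Thus $A$ and $B$ are the second fundamental forms of the two distributions, and
\[
2S(X,Y)=Q[X,Y],\qquad 2T(U,V)=P[U,V].
\]
Define endomorphisms $A_U,S_U$ of $E_+$ by
\[
\langle A_UX,Y\rangle=\langle A(X,Y),U\rangle,\qquad \langle S_UX,Y\rangle=\langle S(X,Y),U\rangle,
\]
and endomorphisms $B_X,T_X$ of $E_-$ in the same way. Then
\begin{equation}\label{mixedP}
P_XU=A_UX+S_UX,\qquad P_UX=-B_XU-T_XU .
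\end{equation}

The computations of this section do not use the sign of $\delta$. Each formula therefore has a \emph{dual}, obtained by exchanging $(E_+,P,\alpha,A,S)$ with $(E_-,Q,\beta,B,T)$ and replacing $(\delta,\rho)$ with $(-\delta,\rho^{-1})$.

\subsection{The Hessian.}

\begin{lema}\label{hessian}
The second derivatives of $u$ are
\begin{gather*}
u_{XY}=\frac{\delta}{\beta}\,du\big(A(X,Y)\big),\qquad
u_{UV}=-\frac{\delta}{\alpha}\,du\big(B(U,V)\big),\\
u_{XU}=\delta\,du\Big(\frac{S_UX}{\alpha}-\frac{T_XU}{\beta}\Big).
\end{gather*}
\end{lema}

\begin{proof}
Since $\langle u_Z,u_W\rangle=\langle GZ,W\rangle$ and $G_Z=\delta P_Z$, Christoffel's formula reads
\[
2\langle u_{ZW},u_N\rangle=\delta\big(\langle P_ZW,N\rangle+\langle P_WZ,N\rangle-\langle P_NZ,W\rangle\big).
\]
The right side is zero if $Z,W,N$ lie in the same distribution. Moreover
\[
\langle u_{XY},u_U\rangle=\delta\langle A(X,Y),U\rangle,\qquad
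\langle u_{XU},u_Y\rangle=\delta\langle S(X,Y),U\rangle .
\]
These identities and their duals give the lemma, because $du(E_+)$ and $du(E_-)$ are orthogonal and span $\R^n$.
\end{proof}

\subsection{The compatibility equations.}
Every smooth map satisfies
\begin{equation}\label{SV}
\tfrac12\langle G_{ZZ}W,W\rangle+\tfrac12\langle G_{WW}Z,Z\rangle-\langle G_{ZW}Z,W\rangle
=|u_{ZW}|^2-\langle u_{ZZ},u_{WW}\rangle,
\end{equation}
since the third derivatives of $u$ cancel on the left.

\begin{prop}\label{compat}
The following identities hold:
\begin{align}
\langle A(X,X),A(Y,Y)\rangle-|A(X,Y)|^2&=3\rho^{-2}|S(X,Y)|^2,\label{GA}\\
\langle B(U,U),B(V,V)\rangle-|B(U,V)|^2&=3\rho^{2}|T(U,V)|^2,\label{GB}
\end{align}
and
\begin{equation}\label{mixed}
\langle P_{XU}X,U\rangle=|P_XU|^2-|P_UX|^2-(1-\rho^{-2})|S_UX|^2-(\rho^2-1)|T_XU|^2 .
\end{equation}
\end{prop}

\begin{proof}
Take $(Z,W)=(X,Y)$ in \eqref{SV}, and call $D$ the left side of \eqref{GA}. By \eqref{second}, the left side of \eqref{SV} is $\delta$ times
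\[
-|P_XY|^2-|P_YX|^2+\langle P_XX,P_YY\rangle+\langle P_YX,P_XY\rangle=D-3|S(X,Y)|^2 .
\]
By Lemma \ref{hessian} its right side is $-\delta^2D/\beta$. Since $1+\delta/\beta=\rho^2$, we obtain \eqref{GA}. Its dual is \eqref{GB}.

Now take $(Z,W)=(X,U)$. We have $\langle u_{XX},u_{UU}\rangle=0$, so \eqref{SV}, divided by $\delta$, becomes
\[
|P_XU|^2-|P_UX|^2-\langle P_{XU}X,U\rangle=\frac{\delta}{\alpha}|S_UX|^2+\frac{\delta}{\beta}|T_XU|^2 .
\]
This is \eqref{mixed}.
\end{proof}

\begin{rem}
That a multiple angle imposes an algebraic condition on the second fundamental form was observed in \cite[Section 2]{JXY}. The factor $3$ in \eqref{GA} and \eqref{GB} is that of O'Neill's formula \cite{ON}.
\end{rem}

\subsection{The Riccati equations.}
Along a curve $\gamma$ in $\Omega$ consider the linear equation $Z'=KZ$, where $K=P_{\gamma'}P-PP_{\gamma'}$. The operator $K$ is skew-symmetric and $KP-PK=P_{\gamma'}$. Hence this equation preserves lengths and both distributions.

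Given a point $x$ and unit vectors $X\in E_+$, $U\in E_-$ at $x$, solve the system $\gamma'=U$, $U'=KU$, $X'=KX$ with these initial values. We obtain a unit speed curve with unit fields $X\in E_+$, $U\in E_-$ such that
\begin{equation}\label{curve}
\gamma'=U,\qquad U'=Q_UU\in E_+,\qquad X'=P_UX\in E_- .
\end{equation}
The solution can be continued as long as $\gamma$ stays in a compact subset of $\Omega$.

\begin{prop}\label{riccati}
Along \eqref{curve}, the function $f=\langle A(X,X),U\rangle$ satisfies
\begin{multline}\label{ric}
f'=|A_UX|^2+2\langle A_UX,S_UX\rangle+\rho^{-2}|S_UX|^2\\
-2\langle B_XU,T_XU\rangle-(1+\rho^2)|T_XU|^2 .
\end{multline}
\end{prop}

\begin{proof}
We have $f=\langle P_XX,U\rangle$, so
\[
f'=\langle P_{XU}X,U\rangle+\langle P_{X'}X,U\rangle+\langle P_XX',U\rangle+\langle P_XX,U'\rangle .
\]
Each of the last two terms pairs a vector of $E_+$ with a vector of $E_-$, and vanishes. By \eqref{mixedP} we have $X'=-B_XU-T_XU$. Therefore
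\begin{align*}
\langle P_{X'}X,U\rangle&=-\langle B(X',U)+T(X',U),X\rangle\\
&=-\langle B_XU-T_XU,X'\rangle=|B_XU|^2-|T_XU|^2 .
\end{align*}
Adding \eqref{mixed} and expanding by means of \eqref{mixedP}, we get \eqref{ric}.
\end{proof}

For $n=2$ the tensors $S$ and $T$ vanish, and \eqref{ric} is the equation $f'=f^2$ of \cite{G1,BDOR}.

\section{The curvature of the graph}\label{sec:curvature}

Put $|S|^2=\sum_{i,j}|S(X_i,X_j)|^2$ and $|T|^2=\sum_{i,j}|T(U_i,U_j)|^2$, where $(X_i)$ and $(U_i)$ are orthonormal bases of $E_+$ and $E_-$.

\begin{theorem}\label{scalar}
The scalar curvature of the graph of $u$ is
\[
\Scal=\frac{\delta^2}{(1+\alpha)(1+\beta)}\left(\frac{|S|^2}{\alpha(1+\alpha)}+\frac{|T|^2}{\beta(1+\beta)}\right).
\]
The following are equivalent:
\begin{itemize}
\item[(i)] $\Scal\equiv0$,
\item[(ii)] $E_+$ and $E_-$ are integrable,
\item[(iii)] the graph is flat.
\end{itemize}
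\end{theorem}

\begin{proof}
The induced metric is $(1+\alpha)P+(1+\beta)Q$, and the second fundamental form $\mathrm{II}(Z,W)$ is the normal part of $(0,u_{ZW})$. The normal parts of $(0,u_X)$ and $(0,u_U)$ are orthogonal, and their squared lengths are $\frac{\alpha}{1+\alpha}|X|^2$ and $\frac{\beta}{1+\beta}|U|^2$. Write $c=\delta^2/((1+\alpha)(1+\beta))$. For Euclidean orthonormal pairs, the Gauss equation, Lemma \ref{hessian} and \eqref{GA}--\eqref{GB} give the sectional curvatures
\begin{gather*}
\sec(X,Y)=\frac{3c\,|S(X,Y)|^2}{\alpha(1+\alpha)},\qquad
\sec(U,V)=\frac{3c\,|T(U,V)|^2}{\beta(1+\beta)},\\
\sec(X,U)=-c\left(\frac{|S_UX|^2}{\alpha(1+\alpha)}+\frac{|T_XU|^2}{\beta(1+\beta)}\right).
\end{gather*}
In the sum over ordered pairs of basis vectors each mixed plane appears twice. This gives the formula, and hence (iii)$\Rightarrow$(i)$\Rightarrow$(ii).

If $S=T=0$, then $\mathrm{II}(E_+,E_-)=0$. Since $\mathrm{II}(E_+,E_+)\perp \mathrm{II}(E_-,E_-)$, the curvature tensor is the direct sum of its restrictions to $E_+$ and $E_-$. Both have zero sectional curvature, so (iii) holds.
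\end{proof}

\begin{rem}
The inequality $\Scal\geq0$ says that $|\mathrm{II}|\leq|\operatorname{tr}\mathrm{II}|$. In particular a minimal graph of type $(a,b)$ is affine, which is a case of the theorem of \cite{JXY} quoted in the introduction.
\end{rem}

The next formula is in the spirit of Walczak's formula for two orthogonal distributions \cite{W}. Here the second fundamental forms drop out.

\begin{prop}\label{divdiv}
Let $\Div\Div P=\sum_{i,j}\partial_i\partial_jP^{ij}$, where the $P^{ij}$ are the entries of $P$. Then
\[
\Div\Div P=\delta\left(\frac{|S|^2}{\alpha}+\frac{|T|^2}{\beta}\right).
\]
If $\Omega=\R^n$, then $\int_{|x|<R}\Scal\,dx\leq C(n,a,b)R^{n-2}$ for all $R>0$.
\end{prop}

\begin{proof}
Sum \eqref{SV} over all ordered pairs from an orthonormal basis adapted to $E_+\oplus E_-$ at the given point. Since $\operatorname{tr}G$ is constant, the left sides add up to $-\delta\Div\Div P$. By Lemma \ref{hessian} and \eqref{GA}--\eqref{GB}, the right sides add up to $(2-3)\delta^2(|S|^2/\alpha+|T|^2/\beta)$. For the last assertion, multiply by a nonnegative cut-off function $\chi(x/R)$, integrate by parts twice, and use that $P$ is bounded.
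\end{proof}

\section{Complete submanifolds}\label{sec:complete}

\subsection{The key inequality.}
Consider the continuous functions
\[
m_+=\max_{|X|=1}|A(X,X)|,\qquad m_-=\max_{|U|=1}|B(U,U)|
\]
on $\Omega$, and the constants
\[
\sigma=\rho+\rho^{-1},\qquad \kappa=\frac{\sigma+\sqrt{\sigma^2+6}}{6}.
\]
Thus $\kappa$ is the positive root of $2\kappa(3\kappa-\sigma)=1$. It is unchanged by duality. We have $\kappa<1$ if and only if $\sigma<5/2$, that is, $\rho<2$.

\begin{lema}\label{key}
Assume $m_+(x)>0$. Then there are a unit speed curve $\gamma$ with $\gamma(0)=x$ and a smooth function $f\leq m_+\circ\gamma$ such that $f(0)=m_+(x)$ and
\begin{equation}\label{keyA}
f'(0)\geq m_+(x)^2-\kappa\rho^{-1}m_-(x)^2 .
\end{equation}
If $T=0$ at $x$, the last term can be omitted. Dually, if $m_-(x)>0$, there are a unit speed curve $\gamma$ from $x$ and a smooth $f\leq m_-\circ\gamma$ with $f(0)=m_-(x)$ and
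\begin{equation}\label{keyB}
f'(0)\geq m_-(x)^2-\kappa\rho\, m_+(x)^2 ,
\end{equation}
where the last term can be omitted if $S=0$ at $x$.
\end{lema}

\begin{proof}
Choose unit vectors $X,U$ at $x$ with $A(X,X)=m_+U$, and take $\gamma$ and $f$ as in Proposition \ref{riccati}. Clearly $f\leq m_+\circ\gamma$, with equality at $0$. The rest of the proof takes place at $x$.

The vector $X$ maximizes the quadratic form of $A_U$ on the unit sphere. So $A_UX=m_+X$, and $\langle A_UX,S_UX\rangle=0$. By \eqref{ric},
\[
f'(0)\geq m_+^2-\mathcal E,\qquad \mathcal E:=2\langle B_XU,T_XU\rangle+(1+\rho^2)|T_XU|^2 .
\]
If $T_XU=0$ we are done. Otherwise let $V=T_XU/|T_XU|$, a unit vector orthogonal to $U$, and put
\[
\xi=|B(U,V)|,\qquad \eta=\rho\,|T(U,V)| .
\]
Then $|T_XU|=\langle T(U,V),X\rangle\leq\eta/\rho$ and $|\langle B_XU,V\rangle|\leq\xi$. Hence
\[
\mathcal E\leq\rho^{-1}(2\xi\eta+\sigma\eta^2)\leq\kappa\rho^{-1}(2\xi^2+3\eta^2).
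\]
The second inequality holds because $2\kappa\xi^2-2\xi\eta+(3\kappa-\sigma)\eta^2$ is a perfect square.

It remains to show that $2\xi^2+3\eta^2\leq m_-^2$. Let $H=\frac12(B(U,U)+B(V,V))$. On the unit vectors $(U\pm V)/\sqrt2$ the quadratic form $B$ takes the values $H\pm B(U,V)$. Averaging their squared lengths, we get $|H|^2+\xi^2\leq m_-^2$. Now \eqref{GB} gives
\[
3\eta^2+\xi^2=\langle B(U,U),B(V,V)\rangle\leq|H|^2\leq m_-^2-\xi^2 .
\]
This proves \eqref{keyA}. The argument did not use $\rho>1$, so its dual proves \eqref{keyB}.
\end{proof}

\subsection{Proof of Theorem \ref{estimate}.}
Here $\kappa<1$. Set $\mu=\max(\sqrt\rho\,m_+,m_-)$. Let $\{|x-x_0|\leq R\}$ be a closed ball in $\Omega$, and put $w(x)=R-|x-x_0|$. We claim that on this ball
\begin{equation}\label{wmu}
w\mu\leq\frac{\sqrt\rho}{1-\kappa}.
\end{equation}
We may assume that $w\mu$ has a positive maximum, attained at an interior point $x$.

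Suppose first that $\mu(x)=\sqrt\rho\,m_+(x)$, and take $\gamma,f$ as in \eqref{keyA}. Since $w$ is $1$-Lipschitz, for small $t\geq0$ we have
\[
f(t)\leq\frac{\mu(\gamma(t))}{\sqrt\rho}\leq\frac{w(x)\,m_+(x)}{w(x)-t},
\]
with equality at $t=0$. Thus $f'(0)\leq m_+(x)/w(x)$. On the other hand $m_-(x)^2\leq\rho\,m_+(x)^2$, so \eqref{keyA} gives $f'(0)\geq(1-\kappa)m_+(x)^2$. Therefore $w(x)m_+(x)\leq1/(1-\kappa)$.

If instead $\mu(x)=m_-(x)$, then $\rho\,m_+(x)^2\leq m_-(x)^2$. The same argument with \eqref{keyB} gives $w(x)m_-(x)\leq1/(1-\kappa)$. In both cases \eqref{wmu} follows.

Evaluating \eqref{wmu} at $x_0$ and letting $R$ increase, we obtain
\[
\mu(x_0)\leq\frac{\sqrt\rho}{(1-\kappa)\dist(x_0,\partial\Omega)} .
\]
For unit vectors, polarization and \eqref{GA}--\eqref{GB} give
\begin{gather*}
|A(X,Y)|\leq m_+,\qquad |B(U,V)|\leq m_-,\\
|S(X,Y)|\leq\frac{\rho\, m_+}{\sqrt3},\qquad |T(U,V)|\leq\frac{m_-}{\sqrt3\,\rho}.
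\end{gather*}
The theorem now follows from Lemma \ref{hessian}. No constant has depended on the dimension. \qed

\subsection{Arbitrary angles.}

\begin{theorem}\label{integrable}
Let $u:\R^n\to\R^n$ have type $(a,b)$, with any $a>b>0$. If one of $E_+$, $E_-$ is integrable, then $u$ is affine.
\end{theorem}

\begin{proof}
Suppose $T\equiv0$; the other case is dual. With $w$ as above, consider a positive maximum point $x$ of $wm_+$. Lemma \ref{key} gives $m_+(x)^2\leq f'(0)\leq m_+(x)/w(x)$. So $m_+(x_0)\leq1/R$ for all $x_0$ and $R$, that is, $A\equiv0$. By \eqref{GA}, $S\equiv0$. The dual argument then gives $B\equiv0$, and $D^2u\equiv0$ by Lemma \ref{hessian}.
\end{proof}

\begin{cor}\label{periodic}
A map $u:\R^n\to\R^n$ of type $(a,b)$ whose differential is invariant under a lattice of rank $n$ is affine. In particular this applies to the lift of a map of type $(a,b)$ between closed flat $n$-manifolds.
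\end{cor}

\begin{proof}
Integrating the identity of Proposition \ref{divdiv} over a fundamental domain gives $S=T=0$, and Theorem \ref{integrable} applies. Only the periodicity of $P$ was used, and for the lift it follows from Bieberbach's theorem.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}
The assertions on the scalar curvature follow from Lemma \ref{graph} and Theorem \ref{scalar}. If $\Sigma$ is complete, it is the graph of a map $u:\R^n\to\R^n$ of type $(\tan\theta_2,\tan\theta_1)$. When $\tan\theta_2<2\tan\theta_1$, this map is affine by Theorem \ref{estimate}. When $\Sigma$ is flat, it is affine by Theorems \ref{scalar} and \ref{integrable}. \qed

\section{Symplectomorphisms}\label{sec:symplectic}

It is shown in \cite{BDOR} that a symplectomorphism of the whole plane is affine if the norm of its Jacobian matrix is constant. In the plane this hypothesis means that the singular values are two constants $a$ and $1/a$. In this form the result holds in every dimension, with no restriction on $a$.

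\begin{theorem}\label{symplectic}
Let $u:\Omega\subset\R^{2m}\to\R^{2m}$ be a symplectic map of type $(a,1/a)$. Then its graph is flat. If $\Omega=\R^{2m}$, then $u$ is affine.
\end{theorem}

\begin{proof}
Write $\omega(Z,W)=\langle JZ,W\rangle$. The matrix $G$ is symmetric and symplectic, so $GJG=J$. Hence $JE_+=E_-$, and both distributions are Lagrangian. Differentiating $\omega(u_W,u_N)=\omega(W,N)$ shows that $\omega(u_{ZW},u_N)$ is symmetric in $W$ and $N$. By Lemma \ref{hessian}, for $X,Y,Y'\in E_+$ and $U=JY'$, $V=JY$,
\[
\omega(u_{XU},u_V)=\frac{\delta}{\alpha}\,\omega(S_UX,JY)=\frac{\delta}{\alpha}\,\langle S(X,Y),JY'\rangle .
\]
So the trilinear form $\langle S(X,Y),JY'\rangle$ is skew-symmetric in its first two arguments and symmetric in its last two. Such a form is zero. Thus $S=0$, and dually $T=0$. Theorems \ref{scalar} and \ref{integrable} finish the proof.
\end{proof}

\section{Cones}\label{sec:cones}

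The growth $R^{n-2}$ allowed by Proposition \ref{divdiv} is that of a cone, and the Lawson--Osserman cone shows that nonflat cones with constant angles do exist in other settings \cite{LO,JXY}. We show that there are none of type $(a,b)$. The point is that $|u|^2$ determines a transnormal function on the sphere in the sense of \cite{Wang}. In our situation this function can be found directly.

\begin{theorem}\label{cones}
Let $n\geq3$ and let $u:\R^n\setminus\{0\}\to\R^n$ have type $(a,b)$, with any $a>b>0$. If $u(tx)=tu(x)$ for all $t>0$, then $u$ is linear.
\end{theorem}

Put $p(x)=P(x)x$ and $q(x)=Q(x)x$, with $p(0)=q(0)=0$. These maps are continuous and positively homogeneous. Since $du_x(x)=u(x)$, we have
\[
|u|^2=\beta|x|^2+\delta|p|^2,\qquad \nabla|u|^2=2Gx=2\beta x+2\delta p .
\]
Therefore, away from the origin,
\begin{equation}\label{grad}
\nabla|p|^2=2p,\qquad \nabla|q|^2=2q .
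\end{equation}

\begin{lema}\label{projection}
The map $p$ is the orthogonal projection onto a fixed subspace of dimension at most $k$.
\end{lema}

\begin{proof}
Consider the closed cones $K_+=\{q=0\}$ and $K_-=\{p=0\}$. By \eqref{grad}, $dp$ is symmetric and $dp(p)=p$. So along the flow of $p$ we have $p'=p$ and $q'=0$, and the flow line through $x$ is $q(x)+e^tp(x)$. Letting $t\to-\infty$ gives $q(x)\in K_-$. In the same way $p(x)\in K_+$. Thus $p$ and $q$ are retractions onto $K_+$ and $K_-$.

By \eqref{grad} the function $|p|$ is $1$-Lipschitz. For $y\in K_+$ and $z\in K_-$ this gives $|y|\leq|y-tz|$ for all $t>0$, so $\langle y,z\rangle\leq0$. Conversely, if $\langle x,z\rangle\leq0$ for all $z\in K_-$, the choice $z=q(x)$ shows that $x\in K_+$. So $K_+$ is the polar cone of $K_-$, and likewise $K_-$ is the polar cone of $K_+$. In particular both are convex.

Away from the origin they are smooth retracts, hence submanifolds without boundary. Their relative boundaries as convex sets are therefore contained in $\{0\}$, and each of them is a subspace or a ray. The polar of a ray is a half-space, which is neither. So $K_+$ and $K_-$ are complementary orthogonal subspaces, and $p,q$ are the orthogonal projections onto them.

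Suppose that $K_-=\{0\}$. Then $x\in E_+(x)$ and $|u(x)|=a|x|$ for all $x\neq0$. So $u/a$ restricts to a local diffeomorphism of the unit sphere, whose Jacobian has absolute value $(b/a)^l<1$. This is impossible, since such a map is onto.

Hence there is $z\in K_-\setminus\{0\}$, and $z\in E_-(z)$. Differentiate $Q(x)x=q(x)$ at $z$ in a direction $U\in E_-(z)$. As $q$ is linear, we get $q(U)=U+Q_Uz$, with $Q_Uz\in E_+(z)$. Thus $\langle q(U),U\rangle=|U|^2$, that is, $U\in K_-$. So $\dim K_-\geq l$ and $\dim K_+\leq k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cones}]
If a vector field $Z$ is homogeneous of degree $d$, then
\[
\int_{\mathbb S^{n-1}}\Div Z=(n-1+d)\int_{\mathbb S^{n-1}}\langle Z,x\rangle .
\]
Apply this to $\Div P$, of degree $-1$, and to $p$, of degree $1$. Since $\langle\Div P,x\rangle=\Div p-k$, we obtain
\begin{align*}
\int_{\mathbb S^{n-1}}\Div\Div P&=(n-2)\int_{\mathbb S^{n-1}}\big(n|p|^2-k\big)\\
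&=(n-2)(\dim K_+-k)\operatorname{vol}(\mathbb S^{n-1})\leq0 .
\end{align*}
By Proposition \ref{divdiv} it follows that $S=T=0$ and $\dim K_+=k$.

Let $x\notin K_-$, and consider any solution of \eqref{curve} starting at $x$. By \eqref{grad}, $|p|$ is a positive constant along $\gamma$. So $\gamma$ stays away from the origin and is defined on all of $\R$. Equation \eqref{ric} reduces to $f'=|A_UX|^2\geq f^2$, and the only function on $\R$ with $f'\geq f^2$ is zero. Hence $A=0$ outside the proper subspace $K_-$, and by continuity everywhere. Dually $B=0$. By Lemma \ref{hessian}, $u$ is linear.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BDOR}
P. Bayard, A. J. Di Scala, O. Osuna Castro and G. Ruiz-Hern\'andez,
{\it Surfaces in $\R^4$ with constant principal angles with respect to a plane},
Geom. Dedicata {\bf 162} (2013), 153--176; arXiv:1105.1791.

\bibitem{CG}
M. Chuaqui and J. Gevirtz,
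{\it Constant principal strain mappings on 2-manifolds},
SIAM J. Math. Anal. {\bf 32} (2000), 734--759.

\bibitem{G1}
J. Gevirtz,
{\it On planar mappings with prescribed principal strains},
Arch. Rational Mech. Anal. {\bf 117} (1992), 295--320.

\bibitem{G2}
J. Gevirtz,
{\it Hencky--Prandtl nets and constant principal strain mappings with isolated singularities},
Ann. Acad. Sci. Fenn. Math. {\bf 25} (2000), 187--238.

\bibitem{Jordan}
C. Jordan,
{\it Essai sur la g\'eom\'etrie \`a $n$ dimensions},
Bull. Soc. Math. France {\bf 3} (1875), 103--174.

\bibitem{JXY}
J. Jost, Y. L. Xin and L. Yang,
{\it Submanifolds with constant Jordan angles},
arXiv:1502.02797.

\bibitem{LO}
H. B. Lawson and R. Osserman,
{\it Non-existence, non-uniqueness and irregularity of solutions to the minimal surface system},
Acta Math. {\bf 139} (1977), 1--17.

\bibitem{MS}
A. W. Marris and J. F. Shiau,
{\it Universal deformations in isotropic incompressible hyperelastic materials when the deformation tensor has equal proper values},
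Arch. Rational Mech. Anal. {\bf 36} (1970), 135--160.

\bibitem{ON}
B. O'Neill,
{\it The fundamental equations of a submersion},
Michigan Math. J. {\bf 13} (1966), 459--469.

\bibitem{W}
P. Walczak,
{\it An integral formula for a Riemannian manifold with two orthogonal complementary distributions},
Colloq. Math. {\bf 58} (1990), 243--252.

\bibitem{Wang}
Q.-M. Wang,
{\it Isoparametric functions on Riemannian manifolds. I},
Math. Ann. {\bf 277} (1987), 639--646.

\bibitem{Yin}
W.-L. Yin,
{\it Two families of finite deformations with constant strain invariants},
Mech. Res. Comm. {\bf 10} (1983), 127--132.

\end{thebibliography}

\end{document}
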